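\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\baf}{\bar f}
\newcommand{\per}[1]{\langle #1\rangle}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\dv}{\operatorname{div}}
\newenvironment{proof}[1][Proof]{\par\noindent{\it #1.}\ }{\hfill$\Box$\par\medskip}

\title{A Short Proof of the Integral and Theta Formulae for the $sl_N$
Knizhnik--Zamolodchikov Equation at Level Zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nakayashiki proved that certain determinants of periods of a $Z_N$ curve
form invariant solutions of the $sl_N$ Knizhnik--Zamolodchikov equation at
level zero. We give a short proof, for all $N$ and arbitrary cycles.
The components related by the exchange of one index with the members of
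one block are shown to be, up to linear factors, the residues of a single
rational function of one variable. Its value at one point gives the
$sl_N$ invariance, and its derivative there gives the exchange terms of
the equation. The theta formula is obtained by comparing two divisors,
without an algebraic expression for the Szeg\H{o} kernel.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Smirnov \cite{S2} found solutions of the $sl_2$ Knizhnik--Zamolodchikov
(KZ) equation \cite{KZ} at level zero whose components are determinants of
hyperelliptic integrals, and he expressed them by theta constants.
Nakayashiki \cite{N2} extended both results to $sl_N$, with the $Z_N$ curve
$s^N=\prod_{j=1}^{Nm}(z-\la_j)$ in place of the hyperelliptic curve.
The purpose of this paper is to give a short proof of Nakayashiki's
theorems.

Let us first review the known arguments. The determinant formula arises as a
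quasi-classical limit of the form factors in \cite{S1}. Its verification
occupies the larger part of \cite{N2}. There both sides of the KZ equation
are expanded in a common family of determinants by means of five relations
among differential forms, and the coefficients are compared in nine cases.
The $sl_N$ invariance is extracted from the same calculation.
For $N=2$, Nakayashiki, Pakuliak and Tarasov \cite{NPT} deduced the formula
from the general hypergeometric solutions \cite{DJMM,SV} by using an open
contour. For the $sl_N$ difference equation, Takeyama \cite{T} reached
Smirnov's formula from the general multiple integrals by inserting a
level one solution for $sl_{N-1}$ and performing one more integration.
He attributes that insertion, in the differential case, to a note of
Nakayashiki which we have not seen. These derivations rest on the general
integral representations. We know of no direct proof for all $N$ other than
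that of \cite{N2}.

Our argument is as follows. A component of the solution is labeled by a
partition of $\{1,\dots,Nm\}$ into $N$ blocks $\La_k$ of size $m$. It is
written with the help of $L=Nm-m-1$ auxiliary indices, on which it does not
depend. The KZ equation in $\la_p$ involves the exchanges of $p$ with the
elements of the other blocks. In \cite{N2} one set of auxiliary indices
serves for all these exchanges. We change the set with the block: for the
exchanges with $\La_k$ we take the complement of $\La_k\cup\{p\}$, which has
exactly $L$ elements. Then only $m-1$ columns of the determinant change,
each by a fractional linear function of the exchanged variable, and a partial
fraction expansion sums all the exchange terms (Proposition \ref{exchange}).
The derivative in $\la_p$ splits into $N-1$ terms, one for each of the other
blocks, and the same sets of indices evaluate them
(Proposition \ref{derivative}). These two propositions are the new steps.
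They use nothing beyond polynomial interpolation and the multilinearity of
the determinant.

Several ingredients are borrowed. Proposition \ref{generating} and the ratio
(\ref{ratio}) are in \cite{N2}, the former going back to \cite{S2} for
$N=2$; we include their proofs. Residue sums are used throughout \cite{N2}.
The closest model for Proposition \ref{exchange} is the proof by Rim\'anyi
and Varchenko \cite{RV} of the invariance of the level one conformal block,
where the same denominators occur without a determinant.
The idea of relating the integrands to a product of Szeg\H{o} kernels and
applying Fay's identity is Nakayashiki's. We establish this relation by a
comparison of divisors, instead of using the explicit kernel of \cite{N1}.

The plan is the following. Sections 1 and 2 state the integral and theta
formulae, numbered as in \cite{N2}. Section 3 proves the theta formula from
the theorems of Riemann and Fay. Its second form, Theorem \ref{theta2}, also
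uses the Thomae formula, as it does in \cite{N2}. Section 4 proves the
main result, Theorem \ref{int1}. That section quotes no outside result and
can be read directly after Section 1. Section 5 contains some comments.

\section{Integral Formulas}

Fix $N\ge2$ and $m\ge1$, and put $L=(N-1)m-1$. Let
$V=\bigoplus_{k=1}^N\mathbb{C}v_k$ be the vector representation of $sl_N$.
The invariant tensor of the trace form acts on $V\otimes V$ as
$\Omega=P-1/N$, where $P$ interchanges the factors. For a
$V^{\otimes Nm}$ valued function $F$ of distinct complex numbers
$\la_1,\dots,\la_{Nm}$, the KZ equation of level zero reads
\begin{equation}\label{KZ}
N\frac{\partial F}{\partial\la_p}
=\sum_{j\ne p}\frac{\Omega_{pj}}{\la_p-\la_j}F,
\qquad 1\le p\le Nm.
\end{equation}

By a partition we mean an ordered partition $\La=(\La_1,\dots,\La_N)$ of
$\{1,\dots,Nm\}$ into blocks of size $m$. Let $v_\La$ be the tensor product
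which has $v_k$ at the places belonging to $\La_k$. We consider functions
$F=\sum_\La f_\La v_\La$. Put
\[
\Delta=\prod_{i<j}(\la_i-\la_j),\qquad
R_\La=\prod_{k<l}\ \prod_{i\in\La_k,\,j\in\La_l}(\la_i-\la_j),
\]
\[
f(z)=\prod_{j=1}^{Nm}(z-\la_j),\qquad
g_k(z)=\prod_{j\in\La_k}(z-\la_j),\qquad
g^{(k)}(z)=\frac{f(z)}{g_k(z)}.
\]
Thus $g^{(k)}$ is monic of degree $L+1$. On the compact Riemann surface $C$
of $s^N=f(z)$ consider the forms
\begin{align*}
\mu_p^\La&=\frac{g^{(r)}(\la_p)\,g_r(z)}{(z-\la_p)^2}\,\frac{dz}{s}
&&(p\in\La_r),\\
\zeta_j^\La&=\sum_{k=1}^Ng_k(z)\,
\frac{d}{dz}\Big[\frac{g^{(k)}(z)}{z^{L-j+1}}\Big]_0\,\frac{dz}{s}
&&(1\le j\le L),
\end{align*}
where $[\ ]_0$ stands for the polynomial part.

We work locally in $\la$ and fix branches of all fractional powers. Let
$\gamma_1,\dots,\gamma_L$ be arbitrary cycles on $C$. We represent them by
closed paths which avoid the branch points and the points at infinity, and
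whose projections to the $z$ plane stay fixed as $\la$ varies. For distinct
indices $p_1,\dots,p_L$ put
$\Delta(p_1,\dots,p_L)=\det(\la_{p_j}^{L-i})_{1\le i,j\le L}$.
An empty determinant is $1$.

\begin{theo}[\cite{N2}]\label{int1}
Define $F=\sum_\La f_\La v_\La$ by
\begin{equation}\label{sol}
f_\La=\frac{\Delta^{(N-1)/N^2}}{R_\La}\,
\frac{\det\big(\int_{\gamma_i}\mu^\La_{p_j}\big)_{1\le i,j\le L}}
{\Delta(p_1,\dots,p_L)}.
\end{equation}
\begin{itemize}
\item[(0)] Every choice of $p_1,\dots,p_L$ gives the same $f_\La$.
\item[(1)] $F$ satisfies the KZ equation (\ref{KZ}).
\item[(2)] $F$ is annihilated by $sl_N$.
\end{itemize}
\end{theo}

\begin{theo}[\cite{N2}]\label{int2}
The components (\ref{sol}) are equal to
\[
f_\La=\frac{\Delta^{(N-1)/N^2}}{R_\La}
\det\Big(\int_{\gamma_i}\zeta_j^\La\Big)_{1\le i,j\le L}.
\]
\end{theo}

\section{Theta Formula}

The genus of $C$ is $g=(N-1)(Nm-2)/2$. In this section and the next we
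assume $g\ge1$. The forms
\[
w^{(\alpha)}_\beta=\frac{z^{\beta-1}dz}{s^\alpha},\qquad
1\le\alpha\le N-1,\quad 1\le\beta\le\alpha m-1,
\]
are a basis of the holomorphic differentials. Choose a canonical homology
basis $\{A_i,B_i\}$ and put $A=(\int_{A_i}w^{(\alpha)}_\beta)$. Let
\[
\nu_j=\sum_{\alpha,\beta}\sigma_{j(\alpha,\beta)}w^{(\alpha)}_\beta,\qquad
\int_{A_i}\nu_j=2\pi\sqrt{-1}\,\delta_{ij},\qquad
\tau_{ij}=\int_{B_i}\nu_j .
\]
For a row vector $u\in\mathbb{C}^g$, and for
$e=2\pi\sqrt{-1}\,\epsilon+\delta\tau$ with
$\epsilon,\delta\in\mathbb{R}^g$, set
\[
\theta[e](u)=\sum_{n\in\mathbb{Z}^g+\delta}
\exp\Big(\tfrac12n\tau n^t+(u+2\pi\sqrt{-1}\,\epsilon)n^t\Big),
\qquad \theta=\theta[0].
\]
We write $\partial_j=\partial/\partial u_j$ and
$D_\beta=\sum_j\sigma_{j(N-1,\beta)}\partial_j$ for $1\le\beta\le L$.
Since $\theta[e](u)/\theta(u+e)$ is the exponential of an affine function of
$u$, we have
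$\partial_i\partial_j\log\theta[e](0)=\partial_i\partial_j\log\theta(e)$
whenever $\theta(e)\ne0$.

Let $Q_j$ be the branch point over $\la_j$, let $\infty$ be the sum of the
$N$ points at infinity, and let $\Delta_0$ be the Riemann divisor class.
We read the indices of blocks modulo $N$, and in a divisor we write $\La_k$
for $\sum_{j\in\La_k}Q_j$. The characteristic attached to $\La$ is the
degree zero class
\[
e_\La\equiv\sum_{j=1}^{N-1}j\La_j-\infty-\Delta_0 ,
\]
for which we choose a representative in $\mathbb{C}^g$.

\begin{theo}[\cite{N2}]\label{theta1}
Let $1\le i_1<\dots<i_L\le g$ and $\gamma_j=A_{i_j}$. Then
\[
f_\La=c\,\frac{\Delta^{(N-1)/N^2}}{R_\La}
\det\big(\partial_{i_j}D_k\log\theta[e_\La](0)\big)_{1\le j,k\le L},
\]
where $c=(-1)^{L(L-1)/2}(2\pi\sqrt{-1}\,N^2)^L$.
\end{theo}

For $\rho\in S_{N-1}$ put
$\La^\rho=(\La_{\rho(1)},\dots,\La_{\rho(N-1)},\La_N)$.

\begin{theo}[\cite{N2}]\label{theta2}
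With the cycles of Theorem \ref{theta1},
\begin{align*}
f_\La={}&c'\varepsilon_\La\,(\det A)^{-\frac6{N+1}}\,
\Delta^{-3\frac{N-1}{N+1}+\frac{N-1}{N^2}}
\prod_{\rho\in S_{N-1}}\theta[e_{\La^\rho}](0)^{\frac{12N}{(N+1)!}}\\
&\times
\det\big(\partial_{i_j}D_k\log\theta[e_\La](0)\big)_{1\le j,k\le L},
\end{align*}
where $\varepsilon_\La^{N(N+1)!/3}=1$ and the constant $c'$ depends neither
on $\la$ nor on $\La$.
\end{theo}

\section{Proof of the Theta Formula}

We quote two classical results, valid on any compact Riemann surface of
positive genus. Below $x-y$ means $\int_y^x(\nu_1,\dots,\nu_g)$.

\medskip\noindent
{\bf Riemann's theorem} (\cite[Chapter I]{F}).
The class $2\Delta_0$ is canonical, and $\theta(e)=0$ if and only if
$\Delta_0+e$ contains an effective divisor. If $\theta(e)\ne0$ and $y\in C$,
then $\Delta_0+y+e$ contains exactly one effective divisor, namely the zero
divisor of $x\mapsto\theta(x-y-e)$.

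\medskip\noindent
{\bf Fay's identity} (\cite[Corollary 2.12]{F}). If $\theta(e)\ne0$, then
\begin{equation}\label{fay}
\frac{\theta(x-y-e)\,\theta(x-y+e)}{\theta(e)^2E(x,y)^2}
=\omega(x,y)+\sum_{i,j=1}^g\partial_i\partial_j\log\theta(e)\,
\nu_i(x)\nu_j(y).
\end{equation}
Here the prime form $E$ vanishes only on the diagonal, to first order.
The bidifferential $\omega$ has zero $A$ periods. Its only singularity is
on the diagonal, where it equals $dx\,dy/(x-y)^2$ plus a regular term in a
local coordinate.

\medskip
On our curve we have
\begin{equation}\label{divs}
\begin{gathered}
\dv(z-\la_j)=NQ_j-\infty,\qquad \dv s=\sum_jQ_j-m\infty,\\
\dv dz=(N-1)\sum_jQ_j-2\infty.
\end{gathered}
\end{equation}
The next lemma is due to Bershadsky and Radul \cite{BR}. We recall the usual
counting proof (compare \cite{Z}).

\begin{lem}\label{nonsing}
$\theta(e_\La)\ne0$.
\end{lem}
\begin{proof}
By Riemann's theorem we must show that no nonzero function $\psi$ satisfies
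$\dv\psi\ge\infty-\sum_{j=0}^{N-1}j\La_j$. This condition is preserved by
the cyclic group of the covering, so we may take $\psi=b(z)s^{-\alpha}$ with
$b$ rational and $0\le\alpha\le N-1$. For $q\in\La_j$ the order of $b$ at
$\la_q$ is at least $(\alpha-j)/N>-1$. Hence $b$ is a polynomial, and it
vanishes at the $\alpha m$ points indexed by $\La_0,\dots,\La_{\alpha-1}$.
The condition at infinity says $\deg b<\alpha m$. So $b=0$.
\end{proof}

We use $s$ as the local coordinate at $Q_p$, and take the coefficient of
$ds$ as the value of a form at that point.

\begin{prop}\label{mutheta}
For every $p$,
\[
\mu_p^\La(x)=Nf'(\la_p)\,\omega(x,Q_p)+N^2\sum_{i=1}^g\sum_{\beta=1}^L
\la_p^{\beta-1}\,\partial_iD_\beta\log\theta[e_\La](0)\,\nu_i(x).
\]
\end{prop}
\begin{proof}
Let $p\in\La_r$, and consider the two effective divisors
\[
\mathcal{A}_\pm=(N-1)(\La_r-Q_p)+\sum_{j=1}^{N-1}(j-1)\La_{r\pm j}.
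\]
By (\ref{divs}),
\begin{equation}\label{divmu}
\dv\mu_p^\La=(N-2)\sum_jQ_j+N\La_r-2NQ_p
=\mathcal{A}_++\mathcal{A}_--2Q_p.
\end{equation}
The divisors $\mathcal{D}_k=\sum_{j=1}^{N-1}j\La_{k+j}$ are all equivalent,
because $\mathcal{D}_{k+1}-\mathcal{D}_k=\dv(g_k/s)$. Therefore
\[
\mathcal{A}_+=\mathcal{D}_{r+1}-NQ_p+Q_p\equiv\Delta_0+Q_p+e_\La .
\]
Since (\ref{divmu}) is a canonical divisor, it follows that
$\mathcal{A}_-\equiv\Delta_0+Q_p-e_\La$. By Lemma \ref{nonsing}, the evenness
of $\theta$ and Riemann's theorem, $\mathcal{A}_\pm$ is the zero divisor of
$\theta(x-Q_p\mp e_\La)$. So the differential (\ref{fay}), taken at $y=Q_p$
and $e=e_\La$, has the same divisor as $\mu_p^\La$.

At $Q_p$ their leading terms are $ds/s^2$ and $Nf'(\la_p)\,ds/s^2$
respectively. Hence $\mu_p^\La$ is $Nf'(\la_p)$ times (\ref{fay}). Finally,
$dz=Ns^{N-1}ds/f'(z)$ shows that only the forms $w^{(N-1)}_\beta$ contribute
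to $\nu_j(Q_p)$, and that
\[
\nu_j(Q_p)=\frac N{f'(\la_p)}\sum_{\beta=1}^L
\sigma_{j(N-1,\beta)}\la_p^{\beta-1}.
\]
Inserting this in (\ref{fay}) gives the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theta1}]
Proposition \ref{mutheta} gives
\[
\int_{A_i}\mu_p^\La=2\pi\sqrt{-1}\,N^2\sum_{\beta=1}^L
\partial_iD_\beta\log\theta[e_\La](0)\,\la_p^{\beta-1}.
\]
The matrix in (\ref{sol}) is thus a product of two matrices. The second is
$(\la_{p_j}^{\beta-1})$, with determinant
$(-1)^{L(L-1)/2}\Delta(p_1,\dots,p_L)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theta2}]
The Thomae formula for $Z_N$ curves (\cite{BR}, \cite[\S\S7--8]{N1}) states
that
\[
\theta[e_\La](0)^{2N}=C_\La(\det A)^N
\prod_{i<j}(\la_i-\la_j)^{2Nq(k_i,k_j)+(N-1)(2N-1)/6}.
\]
Here $i\in\La_{k_i}$, the constant $C_\La$ does not depend on $\la$, its
power $C_\La^{2N}$ does not depend on $\La$, and
\[
q(k,k')=\sum_{l=0}^{N-1}q_l(k)q_l(k'),\qquad
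q_l(k)=\Big\{\frac{l+k}N\Big\}-\frac{N-1}{2N},
\]
with $\{\ \}$ the fractional part. We have $q(k,k)=(N^2-1)/(12N)$ and
$\sum_l(q_l(k)-q_l(k+d))^2=d(N-d)/N$ for $0\le d<N$. So the exponent of
$\la_i-\la_j$ is $N(N-1)/2-d(N-d)$, where $d=|k_i-k_j|$.

As $\rho$ runs over $S_{N-1}$, the difference between the positions in
$\La^\rho$ of two given distinct blocks takes each nonzero value modulo $N$
exactly $(N-2)!$ times. Moreover
$(N-2)!\sum_{d=1}^{N-1}d(N-d)=(N+1)!/6$. Consequently
\[
\prod_{\rho\in S_{N-1}}\theta[e_{\La^\rho}](0)^{4N^2}
=\kappa\Big((\det A)^{N!}\,\Delta^{N!(N-1)/2}\,R_\La^{-(N+1)!/6}\Big)^{2N}
\]
with a nonzero constant $\kappa$ independent of $\la$ and $\La$. Extract the
root of order $N(N+1)!/3$, and substitute the resulting expression for
$R_\La^{-1}$ in Theorem \ref{theta1}.
\end{proof}

\section{Proof of the Integral Formulas}

For a form $\eta$ let $\per{\eta}\in\mathbb{C}^L$ be the column of its
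integrals over $\gamma_1,\dots,\gamma_L$. This operation is linear, kills
exact forms, and commutes with differentiation in $\la_p$ at fixed $z$.
Below $t$ is a parameter lying off the projections of the cycles; the values
$t=\la_q$ are allowed. We fix $\La$ and write $\mu_q$ for $\mu_q^\La$.

\subsection{Proof of Theorem \ref{int2} and of (0) of Theorem \ref{int1}}

Put
\[
\eta_k(t)=\frac{g_k(z)\,g^{(k)}(t)}{(z-t)^2}\,\frac{dz}s,\qquad
\eta(t)=\sum_{k=1}^N\eta_k(t).
\]
From the definitions,
\begin{equation}\label{values}
\eta_k(\la_q)=
\begin{cases}\mu_q&(q\in\La_k),\\ 0&(q\notin\La_k),\end{cases}
\qquad\qquad \eta(\la_q)=\mu_q .
\end{equation}

\begin{prop}\label{generating}
$\displaystyle\sum_{j=1}^L\zeta_j^\La\,t^{L-j}
=\eta(t)+N\,d\Big(\frac{s^{N-1}}{z-t}\Big)$.
\end{prop}
\begin{proof}
Since $g^{(k)}$ is monic of degree $L+1$,
\[
\sum_{j=1}^L\Big[\frac{g^{(k)}(z)}{z^{L-j+1}}\Big]_0t^{L-j}
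=\frac{g^{(k)}(z)-g^{(k)}(t)}{z-t}-t^L .
\]
Differentiate in $z$, multiply by $g_k(z)\,dz/s$ and sum over $k$.
As $\sum_kg_k\,(g^{(k)})'=(N-1)f'$, the result is
\[
\eta(t)+\Big(\frac{(N-1)f'(z)}{z-t}-\frac{Nf(z)}{(z-t)^2}\Big)\frac{dz}s .
\]
The second term is $N\,d\big(s^{N-1}/(z-t)\big)$.
\end{proof}

For a polynomial $X(t)=\sum_{j=1}^LX_jt^{L-j}$ with coefficients in
$\mathbb{C}^L$ put $\Det X=\det(X_1,\dots,X_L)$. For any ordered set $K$ of
$L$ distinct indices, matrix multiplication gives
\begin{equation}\label{nodes}
\Det X=\frac{\det\big(X(\la_q)\big)_{q\in K}}{\Delta(K)}.
\end{equation}
By Proposition \ref{generating}, $M(t)=\per{\eta(t)}$ is such a polynomial.
Its coefficients are $\per{\zeta_j^\La}$, and $M(\la_q)=\per{\mu_q}$ by
(\ref{values}). So (\ref{nodes}) proves Theorem \ref{int2} and (0) of
Theorem \ref{int1}. We set
\[
\Phi_\La=\Det M,\qquad \baf_\La=\frac{\Phi_\La}{R_\La},
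\qquad\text{so that}\quad f_\La=\Delta^{(N-1)/N^2}\baf_\La .
\]

\subsection{Sum over the Exchanges with One Block}

From now on fix $p\in\La_r$, and put
\[
a=\la_p,\qquad h(x)=\frac{g_r(x)}{x-a}.
\]
Let $\La^{(pj)}$ be the partition obtained by interchanging $p$ and $j$.
For $k\ne r$ let $K_k$ be the complement of $\La_k\cup\{p\}$ in
$\{1,\dots,Nm\}$. It has $L$ elements. For $q\ne p$ and a new variable $x$
define
\begin{equation}\label{mux}
\mu_q(x)=
\begin{cases}
\dfrac{z-x}{z-a}\,\dfrac{\la_q-a}{\la_q-x}\,\mu_q&(q\in\La_r),\\[3mm]
\mu_q&(q\notin\La_r),
\end{cases}
\end{equation}
and put
\begin{equation}\label{psi}
\Phi_k(x)=\frac{\det\big(\per{\mu_q(x)}\big)_{q\in K_k}}{\Delta(K_k)},
\qquad
\Psi_k(x)=\frac{g_k(a)}{h(a)}\,\frac{h(x)}{g_k(x)}\,\frac{\Phi_k(x)}{R_\La}.
\end{equation}
By (\ref{nodes}), $\Phi_k(a)=\Phi_\La$ and $\Psi_k(a)=\baf_\La$.

\begin{prop}\label{exchange}
For $k\ne r$,
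\[
\Psi_k(x)=\sum_{j\in\La_k}\frac{\la_j-a}{x-\la_j}\,\baf_{\La^{(pj)}} .
\]
\end{prop}
\begin{proof}
Only the $m-1$ columns of $\Phi_k(x)$ with $q\in\La_r\setminus\{p\}$ depend
on $x$. Each becomes affine in $x$ after multiplication by $x-\la_q$.
Hence $h(x)\Phi_k(x)$ is a polynomial of degree at most $m-1$. It follows
that $\Psi_k$ vanishes at infinity and has at most simple poles, at the roots
of $g_k$. It remains to compute the residues.

Let $j\in\La_k$. Passing to $\La^{(pj)}$ multiplies $g_r(z)$ by
$(z-\la_j)/(z-a)$, and leaves $f$ and the $g_l$ with $l\ne k,r$ unchanged.
Thus $\mu_q^{\La^{(pj)}}=\mu_q(\la_j)$ for all $q\in K_k$, and
(\ref{nodes}) gives $\Phi_k(\la_j)=\Phi_{\La^{(pj)}}$.

Next list the variables block by block. Their difference product is
$R_\La\delta_1\cdots\delta_N$, where $\delta_l$ is the difference product
within the $l$-th block. Interchanging $a$ and $\la_j$ reverses its sign.
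This interchange turns $R_\La$ into $R_{\La^{(pj)}}$, multiplies $\delta_r$
by $h(\la_j)/h(a)$, and multiplies $\delta_k$ by
$g_k(a)/\big((a-\la_j)g_k'(\la_j)\big)$. Therefore
\begin{equation}\label{ratio}
\frac{R_\La}{R_{\La^{(pj)}}}
=\frac{g_k(a)\,h(\la_j)}{(\la_j-a)\,g_k'(\la_j)\,h(a)} .
\end{equation}
So the residue of $\Psi_k$ at $\la_j$ is $(\la_j-a)\baf_{\La^{(pj)}}$.
\end{proof}

Taking the value and the derivative at $x=a$, we obtain
\begin{gather}
\baf_\La+\sum_{j\in\La_k}\baf_{\La^{(pj)}}=0,\label{singlet}\\
\Psi_k'(a)=\sum_{j\in\La_k}\frac{\baf_{\La^{(pj)}}}{a-\la_j}.\label{exsum}
\end{gather}

\subsection{Derivative of the Determinant}

\begin{prop}\label{derivative}
\[
N\frac{\partial\Phi_\La}{\partial\la_p}
=\sum_{k\ne r}\Big(\Phi_k'(a)+\Phi_\La\sum_{q\in K_k}\frac1{a-\la_q}\Big).
\]
\end{prop}
\begin{proof}
Differentiating at fixed $z$ and $t$, we find
\[
N\frac{\partial\eta_r}{\partial\la_p}=\frac{1-N}{z-a}\,\eta_r,\qquad
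N\frac{\partial\eta_k}{\partial\la_p}
=\Big(\frac1{z-a}-\frac N{t-a}\Big)\eta_k\quad(k\ne r).
\]
The sum of these equations can be written as
\begin{equation}\label{split}
N\frac{\partial\eta}{\partial\la_p}=\sum_{k\ne r}\xi_k,\qquad
\xi_k(t)=\frac1{t-a}\Big(\frac{z-t}{z-a}\,\big(\eta_r(t)-\eta_k(t)\big)
-\eta(t)\Big).
\end{equation}
To check this, compare the coefficients of each $\eta_l$, using
$\frac{z-t}{(t-a)(z-a)}=\frac1{t-a}-\frac1{z-a}$.

We claim that each $X_k(t)=\per{\xi_k(t)}$ is a polynomial of degree less
than $L$. Indeed
\[
(z-t)\big(\eta_r(t)-\eta_k(t)\big)
=\frac{g_r(z)g^{(r)}(t)-g_k(z)g^{(k)}(t)}{z-t}\,\frac{dz}s
\]
is a polynomial in $t$ of degree at most $L$, since the numerator vanishes at
$t=z$. Also $\per{\eta(t)}=M(t)$ has degree less than $L$. So $(t-a)X_k(t)$
is a polynomial of degree at most $L$. It vanishes at $t=a$, because
$\eta_k(a)=0$ and $\eta_r(a)=\eta(a)$. This proves the claim.

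By (\ref{split}) and the chain rule,
\begin{equation}\label{chain}
N\frac{\partial\Phi_\La}{\partial\la_p}
=\sum_{k\ne r}\frac d{d\epsilon}\Det(M+\epsilon X_k)\Big|_{\epsilon=0}.
\end{equation}
We evaluate the $k$-th term by (\ref{nodes}) with $K=K_k$. Let $q\in K_k$.
By (\ref{values}), $\xi_k(\la_q)$ equals $-\mu_q/(z-a)$ if $q\in\La_r$, and
$\mu_q/(a-\la_q)$ otherwise. Comparing with (\ref{mux}), we have in both cases
\[
\xi_k(\la_q)=\frac{\partial\mu_q(x)}{\partial x}\Big|_{x=a}
+\frac{\mu_q}{a-\la_q}.
\]
Now differentiate the determinant column by column. The first summands
contribute $\Phi_k'(a)$, and the second contribute
$\Phi_\La\sum_{q\in K_k}(a-\la_q)^{-1}$.
\end{proof}

\subsection{Proof of (1) and (2) of Theorem \ref{int1}}

Since $\Omega=P-1/N$ and $f_\La=\Delta^{(N-1)/N^2}\baf_\La$, the component of
(\ref{KZ}) along $v_\La$ is equivalent to
\begin{equation}\label{KZbar}
N\frac{\partial\baf_\La}{\partial\la_p}
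=\sum_{j\notin\La_r}\frac{\baf_{\La^{(pj)}}-\baf_\La}{a-\la_j}.
\end{equation}
Put
\[
u_k=\sum_{j\in\La_k\setminus\{p\}}\frac1{a-\la_j},\qquad
u=\sum_{k\ne r}u_k=\frac{\partial\log R_\La}{\partial\la_p}.
\]
By (\ref{psi}) and the definition of $K_k$,
\[
R_\La\Psi_k'(a)=\Phi_k'(a)+(u_r-u_k)\Phi_\La,\qquad
\sum_{q\in K_k}\frac1{a-\la_q}=u+u_r-u_k .
\]
So the $k$-th summand in Proposition \ref{derivative} is
$R_\La\Psi_k'(a)+u\Phi_\La$. Hence
\[
N\frac{\partial\baf_\La}{\partial\la_p}
=\sum_{k\ne r}\Psi_k'(a)+(N-1)u\baf_\La-Nu\baf_\La
=\sum_{k\ne r}\Psi_k'(a)-u\baf_\La .
\]
By (\ref{exsum}) this is (\ref{KZbar}). As $\La$ and $p$ were arbitrary,
(1) is proved.

Let $k\ne r$, and let $E_{kr}$ be the matrix unit sending $v_r$ to $v_k$.
Every basis vector occurring in $E_{kr}F$ arises from some $v_\La$ by moving
one index $p$ from $\La_r$ to $\La_k$. Its coefficient is
$f_\La+\sum_{j\in\La_k}f_{\La^{(pj)}}$, which is zero by (\ref{singlet}).
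The elements $E_{kr}$ generate $sl_N$, so (2) follows. \hfill$\Box$

\section{Discussion}

Section 4 used the cycles only through the three formal properties of
$\per{\ }$ stated at its beginning. No determinant of periods was inverted,
so degenerate choices of cycles need no separate treatment. The blocks also
play symmetric roles, and $N=2$ is not a special case.

The proof of Proposition \ref{exchange} needs only that $h\Phi_k$ has degree
less than $m$ and that $\Phi_k$ interpolates the exchanged numerators. It
therefore applies when all the $\Phi$'s are replaced by $1$. Then
(\ref{singlet}) is the invariance of the level one conformal block
$\sum_\La v_\La/R_\La$, and (\ref{exsum}) gives
\[
R_\La\sum_{j\notin\La_r}
\frac{R_\La^{-1}-R_{\La^{(pj)}}^{-1}}{a-\la_j}=2u-(N-1)u_r .
\]
This is the identity which Rim\'anyi and Varchenko obtain indirectly in
\cite[Remark 5.2]{RV}.

As observed in \cite{N2}, for $N\ge3$ and $m\ge2$ the solutions (\ref{sol})
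span only a proper subspace of the invariant solutions. The present proof
does not construct the others.

\end{document}
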